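\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{thmm}[subsection]{Theorem}
\newtheorem{propp}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remm}[subsection]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\begin{document}

\begin{abstract}
We prove that the real exponential field is strongly model complete. In fact, every definable set is the one-to-one projection of the real zero set of an exponential polynomial with integer coefficients. More generally, for o-minimal expansions of the real field by a differential family of analytic functions, we show that model completeness is equivalent to strong model completeness. It is also equivalent to the existence of decompositions into cells which are diffeomorphic projections of nonsingular quantifier-free sets. The same holds for smooth functions when the structure is polynomially bounded. Some hypothesis on the language is necessary: we give a finite language for the real exponential field in which it is model complete but not strongly model complete.
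\end{abstract}

\subjclass[2020]{Primary 03C64, 03C10; Secondary 14P15, 32B20}
\keywords{Real exponential field, strong model completeness, o-minimality, cell decomposition, logarithmic-exponential series}

\title{Strong model completeness of the real exponential field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We determine when the existential quantifiers in a model complete o-minimal structure can be made to have unique witnesses. Our main application is to the real exponential field $\R_{\exp}$, for which we obtain the strong form of Wilkie's theorem \cite{W}.

Some terminology is needed to state the problem. All languages contain the language of ordered rings, and \emph{definable} means definable without parameters. Let $\cR$ be an o-minimal expansion of the real field. A set $X\subset\R^n$ is \emph{existential} if it is the image of a quantifier-free definable set $S\subset\R^{n+m}$ under the projection to $\R^n$. The points of the fibre $S_x=\{y:(x,y)\in S\}$ are the \emph{witnesses} for $x$. We say that $X$ is \emph{finitely witnessed} if $S$ can be chosen with finite fibres, and \emph{uniquely witnessed} if $S$ can be chosen so that the projection is injective on it. Thus $\cR$ is model complete when every definable set is existential. Following van den Dries \cite{vdD88}, it is called \emph{strongly model complete} when every definable set is uniquely witnessed. This is a natural substitute for quantifier elimination, which fails for $\R_{\exp}$ by \cite{vdD84}.

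In \cite{vdD88}, strong model completeness was proved for the real field with the restricted exponential \emph{and} sine functions, by the Weierstrass preparation method of \cite{DD}. Bianconi obtained results of the same kind for elliptic and abelian functions \cite{B91} and for hypergeometric functions \cite{B16}. These proofs use complex extensions of the given functions. For the exponential this brings in the restricted sine, which is not definable in $\R_{\exp}$ by \cite{B97}. Wilkie \cite{W} and Gabrielov \cite{G} proved model completeness with no such extensions, but their theorems do not give unique witnesses. Wilkie's desingularization, extended by Jones and Wilkie \cite{JW}, leads to finitely many witnesses.

Another line of work eliminates quantifiers in larger languages. This is done with all restricted analytic functions, the exponential and the logarithm in \cite{DMM94}, and with quasianalytic algebras closed under implicit functions and monomial division in \cite{Ra} and \cite{RS}. Such theorems describe definable functions by terms of the larger language, and they can provide unique witnesses when the added functions have them. We do not use them, and we do not enlarge the language. To our knowledge, the strong model completeness of $\R_{\exp}$ has not been established before.

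We show in Theorem \ref{exp} that for every set $X\subset\R^n$ definable in $\R_{\exp}$ there is a polynomial $P$ with integer coefficients such that the equation
$$
P(x_1,\dots,x_n,y_1,\dots,y_m,e^{x_1},\dots,e^{x_n},e^{y_1},\dots,e^{y_m})=0
$$
has exactly one solution $y\in\R^m$ if $x\in X$, and none otherwise. Moreover, $X$ splits into finitely many cells, each of which is the diffeomorphic projection of the whole zero set of a nonsingular system of such equations.

The reason has little to do with the exponential function. By Theorem \ref{main}, model completeness implies strong model completeness for \emph{every} o-minimal expansion of the real field by a differential family of analytic functions, with no assumption on growth. The theorem also covers smooth functions in the polynomially bounded case. In particular, Gabrielov's theorem holds in the strong form (Section \ref{restricted}). On the other hand, we show in Section \ref{cex} that the implication is false for o-minimal structures in general, even for $\R_{\exp}$ in another finite language.

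\begin{remm}[A note about choosing witnesses]
O-minimal expansions of fields have definable choice, so one can always select a witness definably. This does not solve the problem, because a condition such as ``$y$ is the least witness'' contains a universal quantifier. Eliminating that quantifier by model completeness introduces new witnesses, which need not be unique. The example of Section \ref{cex} shows that this regress can be unavoidable.
\end{remm}

We use cell decomposition, dimension theory and uniform finiteness as in \cite{vdD98}. The first step is a general argument which stops the regress as soon as there are only finitely many witnesses.

\section{Finitely many witnesses imply one witness}\label{fin}

In this section the language is arbitrary. Listing the points of a finite fibre is a familiar device from proofs of theorems of the complement, see for example \cite{G}. The list is unique only if one knows that it is complete. The point below is that, for a function of $n$ variables, this information is a condition on $\R^n$, and so involves only functions of fewer variables.

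\begin{propp}\label{criterion}
An o-minimal expansion of the real field is strongly model complete if and only if every definable set is finitely witnessed.
\end{propp}

\begin{proof}
One direction is trivial, so assume that every definable set is finitely witnessed. A finite disjoint union of uniquely witnessed sets is uniquely witnessed: pad the witnesses with zeros so that they have the same length. Consider the following statements.
\begin{itemize}
\item[$(S_n)$] Every definable subset of $\R^n$ is uniquely witnessed.
\item[$(F_n)$] The graph of every definable function $f:X\to\R$ with $X\subset\R^n$ is uniquely witnessed.
\end{itemize}
Clearly $(S_0)$ holds.

Assume $(S_n)$, and let $f$ be as in $(F_n)$. Choose a quantifier-free set $S\subset\R^n\times\R^{1+m}$ which projects onto the graph of $f$ with finite fibres. For $x\in X$ the set $S_x\subset\R^{1+m}$ is finite and nonempty, and all its points have first coordinate $f(x)$. By uniform finiteness, $X$ is the disjoint union of finitely many of the definable sets $X_k=\{x:\#S_x=k\}$, $k\geq1$. By $(S_n)$, each $X_k$ is the one-to-one projection of a quantifier-free set $T_k$. Now $x\in X_k$ and $z=f(x)$ if and only if there are $w,b_1,\dots,b_k$ such that
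$$
(x,w)\in T_k,\qquad (x,b_1),\dots,(x,b_k)\in S,\qquad b_1<\dots<b_k
$$
in the lexicographic order, and $z$ is the first coordinate of $b_1$. The first condition determines $w$ and forces $\#S_x=k$, so the $b_i$ are determined too. This proves $(F_n)$.

Assume $(S_n)$ and $(F_n)$. For $(S_{n+1})$ it suffices to treat a definable cell. It is the graph of a definable function on a cell $C\subset\R^n$, or a band over $C$ bounded by at most two such functions. Take as witnesses the witness for $x\in C$, the values of these functions at $x$, and the witnesses for their graphs. The result follows by induction.
\end{proof}

\section{Differential families and their properties}

In this section we produce finitely many witnesses as solutions of nonsingular systems. We then repeat the induction of Section \ref{fin} while keeping track of the Jacobians.

\subsection{Definitions}
Let $\cF$ be a set of $C^\infty$ functions $f:\R^k\to\R$, where $k\geq0$ depends on $f$. Let $\R_\cF$ be the expansion of the ordered field of real numbers by the functions in $\cF$. Write $A_n$ for the $\mathbb Q$-algebra of functions on $\R^n$ generated by the coordinates and all functions $f(x_{i_1},\dots,x_{i_k})$ with $f\in\cF$. For a tuple $G$ of functions, $V(G)$ is its real zero set.

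\begin{defn}[Tame differential family]\label{tame}
We call $\cF$ a \emph{differential family} if the first partial derivatives of each $k$-ary $f\in\cF$ lie in $A_k$. We call it \emph{tame} if in addition $\R_\cF$ is o-minimal and one of the following holds:
\begin{itemize}
\item[(a)] all functions in $\cF$ are analytic;
\item[(b)] $\R_\cF$ is polynomially bounded.
\end{itemize}
\end{defn}

We fix a tame differential family $\cF$ until the end of Section \ref{cells}. Each $A_n$ is then closed under partial derivatives. Every existential set in $\R^n$ is the projection of $V(g)$ for a single $g\in A_{n+m}$. To see this, introduce a variable for each subterm, replace $u\neq0$ by $\exists v\,(uv=1)$ and $u>0$ by $\exists v\,(uv^2=1)$, and combine equations by products and sums of squares.

\begin{defn}[Chart]
Let $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_m)$. A \emph{chart of dimension $d$ over $\R^n$} is a tuple $G\in A_{n+m}^{m-d}$, together with a subtuple $y'$ of $y$ of length $m-d$, such that
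$$
J:=\det\frac{\partial G}{\partial y'}
$$
vanishes nowhere on $V(G)$. The empty tuple is a chart of dimension $m$, with $J=1$.
\end{defn}

For each $a\in\R^n$ the fibre $V(G)_a$ is a closed submanifold of $\R^m$, which is empty or of dimension $d$. The variables $y_i$ outside $y'$ are local coordinates on it. For such a variable put
\begin{equation}\label{D}
D_ih:=\det\frac{\partial(G,h)}{\partial(y',y_i)}.
\end{equation}
Then $D_i$ is a derivation of $A_{n+m}$ which kills $x$ and $G$. In the local coordinates on $V(G)_a$ it acts as $J\,\partial/\partial y_i$. By a \emph{word} of length $s\geq0$ we mean a composition of $s$ of the $D_i$.

If $d=0$, the fibres $V(G)_a$ are discrete. By o-minimality they are then finite, of size bounded independently of $a$.

Recall that a cell $C\subset\R^n$ has $\dim C$ \emph{free coordinates}, namely those at which a band is taken in its construction. The projection to these coordinates maps $C$ homeomorphically onto an open set.

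\begin{defn}[Regular presentation]
A \emph{regular presentation} of a cell $C\subset\R^n$ is a set
$$
S=\{(x,y)\in\R^{n+m}: G(x,y)=0,\ h_1(x,y)>0,\dots,h_s(x,y)>0\},
$$
where $G\in A_{n+m}^{m+n-\dim C}$ and $h_1,\dots,h_s\in A_{n+m}$, such that
\begin{itemize}
\item[(1)] the projection maps $S$ bijectively onto $C$, and
\item[(2)] the Jacobian determinant of $G$ with respect to $y$ and the non-free coordinates of $C$ vanishes nowhere on $S$.
\end{itemize}
\end{defn}

The projection of such an $S$ to the free coordinates is an injective local diffeomorphism. Hence $C$ is a submanifold and $S\to C$ is a diffeomorphism. Both are analytic in case (a).

\subsection{Reduction to nonsingular systems}\label{nonsing}
The arguments here are a uniform version of the desingularization of \cite{W} and \cite{JW}. We give the proofs, since we need finitely many systems that work for all values of the parameters.

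\begin{lem}\label{order}
Let $G$ be a chart of positive dimension and let $h\in A_{n+m}$. There is $k$ with the following property. If $(a,b)\in V(G)$ and $(Wh)(a,b)=0$ for all words $W$ of length at most $k$, then $h(a,\cdot)$ vanishes on the connected component of $b$ in $V(G)_a$.
\end{lem}

\begin{proof}
Since $J(a,b)\neq0$, the hypothesis says that the restriction of $h(a,\cdot)$ to $V(G)_a$ is $k$-flat at $b$. This means that its derivatives of order at most $k$ in the local coordinates vanish there.

In case (a), let $Z_k\subset\R^{n+m}$ be the common zero set of the $Wh$ with $W$ of length at most $k$. The descending chain $(Z_k)$ is stationary by Proposition \ref{dcc}. So for large $k$, being $k$-flat at a point implies having zero Taylor series there. The conclusion follows by analyticity.

In case (b) we use the following theorem of Miller \cite{M}. For a definable family of functions in a polynomially bounded o-minimal structure, there is $k$ such that any member which is $k$-flat at an interior point of its domain vanishes near that point. The expressions of $h(a,\cdot)$ in the local coordinates, on small boxes around the points of $V(G)_a$, belong to one definable family. For the resulting $k$, the set of points of $V(G)_a$ at which $h(a,\cdot)$ is $k$-flat is open. It is also closed, and the conclusion follows.
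\end{proof}

\begin{lem}\label{cut}
Let $G$ be a chart of dimension $d\geq1$ in the variables $(x,y)$, and let $g\in A_{n+m}$. There are finitely many charts $G'$ of dimension $d-1$ over $\R^n$, in the variables $(x,y,u)$ with $u$ a single variable, such that the following holds for every $a\in\R^n$. If $g(a,\cdot)$ has a zero on $V(G)_a$, then one of the sets $V(G')_a$ contains a point $(b,u)$ with $g(a,b)=0$.
\end{lem}

\begin{proof}
Put $\rho_0=\sum_i y_i^2$ and $\rho_j=\rho_0-2y_j$ for $j=1,\dots,m$. Let $H$ be the finite set consisting of $g$ and all the $D_i\rho_j$. Choose $k$ as in Lemma \ref{order} for all $h\in H$. For each $h\in H$, each word $W$ of length less than $k$ and each $D_i$, put
$$
G'=(G,\ Wh,\ u\cdot D_iWh-1).
$$
By \eqref{D}, the Jacobian determinant of $G'$ with respect to $(y',y_i,u)$ is $(D_iWh)^2$, which has no zero on $V(G')$. So $G'$ is a chart of dimension $d-1$.

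Let $Y$ be a connected component of $V(G)_a$ on which $g(a,\cdot)$ has a zero. We claim that there are $h\in H$ and $b\in Y$ such that $g(a,b)=h(a,b)=0$, while $h(a,\cdot)$ is not identically zero on $Y$.

If $g(a,\cdot)$ is not identically zero on $Y$, take $h=g$. Suppose that it is. Since $Y$ has more than one point, some $\rho_j$ is nonconstant on $Y$. Since $Y$ is connected, some $h=D_i\rho_j$ is not identically zero on it. The set $Y$ is closed in $\R^m$ and $\rho_j$ tends to $+\infty$ at infinity, so $\rho_j$ has a minimum on $Y$ at some point $b$. There $h(a,b)=0$, which proves the claim.

By Lemma \ref{order}, some word of length at most $k$ applied to $h$ is nonzero at $(a,b)$. A shortest such word has positive length, so we can write it as $D_iW$. Then $(Wh)(a,b)=0$. Hence $(b,u)$ lies in the corresponding $V(G')_a$, for $u=1/(D_iWh)(a,b)$.
\end{proof}

\begin{prop}\label{systems}
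Let $g\in A_{n+m}$. There are finitely many charts $G_1,\dots,G_s$ of dimension $0$ over $\R^n$, in the variables $(x,y,u)\in\R^{n+m+m}$, with the following property. Whenever $g(a,\cdot)$ has a zero, one of the finite sets $V(G_j)_a$ contains a point $(b,u)$ with $g(a,b)=0$. In particular, every existential set is finitely witnessed.
\end{prop}

\begin{proof}
Start with the empty chart and apply Lemma \ref{cut} $m$ times. For the last statement, note that $\bigcup_jV(G_j,g)$ has finite fibres over $\R^n$ and has the same projection as $V(g)$.
\end{proof}

\subsection{Regular cell decomposition}\label{cells}
Propositions \ref{criterion} and \ref{systems} already show that $\R_\cF$ is strongly model complete if it is model complete. Our main result is more precise.

\begin{thm}\label{main}
Let $\cF$ be a tame differential family (Definition \ref{tame}). The following are equivalent.
\begin{itemize}
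\item[(i)] $\R_\cF$ is model complete.
\item[(ii)] Every definable set is a finite disjoint union of cells which have regular presentations.
\item[(iii)] $\R_\cF$ is strongly model complete.
\end{itemize}
\end{thm}

\begin{proof}
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) are clear. Assume (i), and consider the following statements.
\begin{itemize}
\item[$(P_n)$] Statement (ii) holds for subsets of $\R^n$.
\item[$(Q_n)$] Let $f:X\to\R^\ell$ be definable, with $X\subset\R^n$ and $\ell\geq1$. Then $X$ is a finite disjoint union of cells, each having a regular presentation on which the components of $f(x)$ are among the coordinates $y_i$.
\end{itemize}
The statement $(P_0)$ is trivial.

\emph{$(P_n)$ implies $(Q_n)$.} By (i), the graph of $f$ is the projection of the zero set of a function $g(x,z,w)$ in some $A_N$, where $z\in\R^\ell$. Apply Proposition \ref{systems} to $g$, with $(z,w)$ in the role of $y$. This gives charts $G_1,\dots,G_s$ whose fibres lie in some $\R^M$ and have at most $K$ points, for some $K$.

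Consider the linear forms $\lambda_c(v)=\sum_{i=1}^Mc^{\,i}v_i$ on $\R^M$, for integers $1\leq c\leq MK^2+1$. Two distinct points have the same value under at most $M$ of these forms. So on any set of at most $K$ points, one of the forms is injective. Consequently, for each $x\in X$ there is a quadruple $(j,k,c,i)$ such that
\begin{itemize}
\item[($*$)] $V(G_j)_x$ has exactly $k$ points $b_1,\dots,b_k$, numbered so that $\lambda_c(b_1)<\dots<\lambda_c(b_k)$, and the first $\ell$ coordinates of $b_i$ are those of $f(x)$.
\end{itemize}
There are finitely many possible quadruples, and ($*$) is a definable condition on $x$. By $(P_n)$ we can partition $X$ into cells with regular presentations, such that on each cell ($*$) holds for a fixed quadruple.

Let $C$ be one of these cells and let $S$ be its presentation. Adjoin to $S$ new variables $b_1,\dots,b_k\in\R^M$ and the conditions
$$
G_j(x,b_1)=\dots=G_j(x,b_k)=0,\qquad \lambda_c(b_1)<\dots<\lambda_c(b_k).
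$$
A point of $S$ has $x\in C$, so by ($*$) these conditions have exactly one solution. The new Jacobian matrix is block triangular. Its diagonal blocks are the old matrix and the $k$ invertible matrices $(\partial G_j/\partial b)(x,b_\nu)$. We thus obtain a regular presentation of $C$ in which $f(x)$ appears among the coordinates of $b_i$.

\emph{$(P_n)$ and $(Q_n)$ imply $(P_{n+1})$.} It suffices to decompose a definable cell $E\subset\R^{n+1}$ with base $C_0\subset\R^n$. If $E=C_0\times\R$, apply $(P_n)$ to $C_0$. Otherwise apply $(Q_n)$ to the one or two functions on $C_0$ that define $E$. Let $C$ be one of the resulting cells. The part of $E$ above $C$ is again a cell, and its defining functions are coordinates on the presentation of $C$.

If $E$ is a band, adjoin the variable $x_{n+1}$ and the required strict inequalities between it and these coordinates. If $E$ is a graph, adjoin $x_{n+1}$ and an equation $x_{n+1}-y_i=0$. In the first case $x_{n+1}$ is free, and the Jacobian determinant is unchanged. In the second case it is non-free and occurs only in the new equation, so the determinant changes at most by a sign. In both cases we have a regular presentation.
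\end{proof}

\begin{cor}
Suppose that $\R_\cF$ is model complete. For each regular presentation $S$ of a cell $C$, adjoin symbols for the components of the map $\sigma_S$ which sends $x\in C$ to its witness and is zero outside $C$. The resulting structure has quantifier elimination.
\end{cor}

\begin{proof}
The maps $\sigma_S$ are definable in $\R_\cF$, and $x\in C$ if and only if $(x,\sigma_S(x))\in S$. Now use Theorem \ref{main}(ii).
\end{proof}

\subsection{The case of the exponential function}
Take $\cF=\{\exp\}$, so that $A_n=\mathbb Q[x_1,\dots,x_n,e^{x_1},\dots,e^{x_n}]$. Wilkie \cite{W} proved that $\R_{\exp}$ is model complete and o-minimal. Hence $\cF$ is a tame differential family and Theorem \ref{main} applies. In this case the inequalities can be removed as well. We write $e^x$ for $(e^{x_1},\dots,e^{x_n})$.

\begin{thm}\label{exp}
The structure $\R_{\exp}$ is strongly model complete. More precisely, let $X\subset\R^n$ be definable in it.
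\begin{itemize}
\item[(i)] $X$ is a finite disjoint union of cells $C$ with the following property. There are $m$ and a tuple $G$ of elements of $\mathbb Z[x,y,e^x,e^y]$, $y=(y_1,\dots,y_m)$, such that $dG$ is surjective at every point of $V(G)$ and the projection is an analytic diffeomorphism from $V(G)$ onto $C$.
\item[(ii)] There is a polynomial $P$ with integer coefficients such that the equation $P(x,y,e^x,e^y)=0$ has exactly one real solution $y$ for $x\in X$, and none for $x\notin X$.
\end{itemize}
\end{thm}

\begin{proof}
For (i), take the regular presentations given by Theorem \ref{main}. Replace each inequality $h_i>0$ by the equation $h_i-e^{u_i}=0$ in a new variable $u_i$. Witnesses remain unique, and the Jacobian determinant is multiplied by $\pm\prod_ie^{u_i}$. Then clear denominators.

For (ii), add equations of the form $y_i=0$ so that all cells use the same $m$. For each cell take the sum of the squares of its equations, and let $P$ be the product of these sums. Since the cells are disjoint, at most one factor has a zero above a given $x$.
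\end{proof}

\subsection{The case of restricted functions}\label{restricted}
Let $\cG$ be a set of functions, each $C^\infty$ on an open neighbourhood of a cube $[-1,1]^k$, which is closed under partial derivatives. Let $\R_{\cG}^{\rm res}$ be the expansion of the real field by their restrictions to the cubes, extended by zero.

\begin{thm}\label{res}
Let $\cR$ be either
\begin{itemize}
\item[(i)] $\R_\cG^{\rm res}$, assumed to be o-minimal and polynomially bounded, or
\item[(ii)] $(\R_\cG^{\rm res},\exp)$, where the functions in $\cG$ are analytic.
\end{itemize}
If $\cR$ is model complete, then it is strongly model complete.
\end{thm}

\begin{proof}
The function $\nu(u)=2u/(1+u^2)$ maps $\R$ onto $[-1,1]$. Let $\cF$ consist of $1/(1+u^2)$ and the functions $f(\nu(u_1),\dots,\nu(u_k))$ for $f\in\cG$, together with $\exp$ in case (ii). This is a differential family, and $\R_\cF$ has the same definable sets as $\cR$. In case (ii) the structure is o-minimal by \cite{DM}. So $\cF$ is tame in both cases.

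The graph of each function symbol of $\cR$ is existential in $\R_\cF$. Introducing a variable for each subterm, we see that sets existential in $\cR$ are existential in $\R_\cF$. Hence $\R_\cF$ is model complete, and so strongly model complete by Theorem \ref{main}. Conversely, the graph of each function in $\cF$ is uniquely witnessed in $\cR$, by the numbers $\nu(u_i)$. The values of subterms are unique, so a set which is uniquely witnessed in $\R_\cF$ is uniquely witnessed in $\cR$.
\end{proof}

When the functions in $\cG$ are analytic, $\R_\cG^{\rm res}$ is model complete by Gabrielov's theorem \cite{G}. It is o-minimal and polynomially bounded, being a reduct of $\R_{\rm an}$. All these structures are therefore strongly model complete. This includes the real field with the restricted exponential function alone.

\section{The counterexample}\label{cex}

Proposition \ref{criterion} holds in any language, but Proposition \ref{systems} does not. Let
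$$
R=\{(x,y,z)\in\R^3:\ y\geq1,\ y=e^x,\ z>e^y\},
$$
and let $\cR$ be the expansion of the ordered field of real numbers by the single relation $R$. The idea is that every use of the exponential now requires a much larger auxiliary number, and the largest of these numbers cannot be pinned down.

\begin{thmm}\label{counter}
The structure $\cR$ has the same definable sets as $\R_{\exp}$. It is o-minimal and model complete, but not strongly model complete. Indeed, the graph of $\exp$ is not finitely witnessed in $\cR$.
\end{thmm}

We have $y=e^x$ if and only if
$$
\exists z\,R(x,y,z)\ \vee\ \exists y'\exists z\,\big(yy'=1\wedge R(-x,y',z)\big).
$$
So $\cR$ and $\R_{\exp}$ define the same sets, and $\cR$ is o-minimal and model complete by \cite{W}. It remains to prove the last assertion.

Suppose that the graph of $\exp$ is finitely witnessed. Then there is a quantifier-free formula $\varphi(x,y)$ of $\cR$, with $y=(y_1,\dots,y_m)$, which implies $y_1=e^x$ and has a finite, nonempty set of solutions $y$ for each $x$. The number of solutions is bounded, so the same is true in every elementary extension. We may assume that the atomic subformulas of $\varphi$ have the forms $p=0$, $p>0$ and $R(p_1,p_2,p_3)$, for polynomials in $\mathbb Z[x,y]$. Let $\cP$ be the finite set consisting of these polynomials and $y_1$.

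We work in the field $\T$ of logarithmic-exponential series, and use the following facts from \cite{DMM01}.
\begin{itemize}
\item $\T$ is an elementary extension of $\R_{\exp}$.
\item Its elements are series $\sum r_\fm\fm$ with real coefficients over an ordered group of monomials. It is a directed union of Hahn fields, so multiplying the coefficients of an element by arbitrary real numbers gives an element of $\T$.
\item For a monomial $\fm$, all monomials occurring in $\log\fm$ are larger than $1$. If $u=r\fm(1+\varepsilon)$ with $r>0$ real and $\varepsilon$ infinitesimal, then
$$
\log u=\log\fm+\log r+\sum_{k\geq1}(-1)^{k-1}\varepsilon^k/k.
$$
\end{itemize}
We write $u\preceq v$ if $|u|\leq N|v|$ for some integer $N$, and $u\prec v$ if $N|u|<|v|$ for all integers $N$.

Fix a monomial $a>1$ and a tuple $b\in\T^m$ with $\varphi(a,b)$. Let $\fn$ be the largest monomial occurring in any of the series $\log|p(a,b)|$, where $p\in\cP$ and $p(a,b)\neq0$. Since $\log b_1=a$, we have $\fn\succeq a\succ1$. For $u\neq0$ let $\chi(u)\in\R$ be the coefficient of $\fn$ in $\log|u|$. Then $\chi$ is a homomorphism, and $\chi(u)$ depends only on the leading monomial of $u$. Since $\log\fn\prec\fn$, we have
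\begin{equation}\label{small}
\chi(u)=0\qquad\text{if }1\preceq u\preceq\fn.
\end{equation}
Define a derivation $\delta$ of $\T$, which commutes with infinite sums, by
$$
\delta\Big(\sum r_\fm\fm\Big)=\sum\chi(\fm)r_\fm\fm.
$$

\begin{lemm}\label{delta}
We have $\delta a=0$ and $\delta b\neq0$. If $u>0$ and $\log u\preceq\fn$, then
\begin{equation}\label{logder}
\frac{\delta u}{u}=\delta(\log u)+\chi(u).
\end{equation}
\end{lemm}

\begin{proof}
The first assertion follows from \eqref{small}. By the choice of $\fn$, some $p\in\cP$ has $\chi(p(a,b))\neq0$. Then $\delta(p(a,b))\neq0$, and so $\delta b\neq0$.

Write $u=r\fm(1+\varepsilon)$. Then $\delta u/u=\chi(u)+\delta\varepsilon/(1+\varepsilon)$ and $\delta(\log u)=\delta(\log\fm)+\delta\varepsilon/(1+\varepsilon)$. All monomials of $\log\fm$ lie between $1$ and $\fn$, so $\delta(\log\fm)=0$ by \eqref{small}.
\end{proof}

Let $\cQ$ be the set of $q\in\cP$ such that $e^{q(a,b)}=p(a,b)$ for some $p\in\cP$ with $\chi(p(a,b))=0$. Let $B$ be the ring of functions on $\T^m$ generated by the constant $a$, the coordinates $y_i$, and the functions $e^{q(a,y)}$ for $q\in\cQ$. This ring is Noetherian and closed under the $\partial/\partial y_i$. Put $I=\{g\in B:g(b)=0\}$.

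\begin{lemm}\label{curve}
There is a $C^1$ curve $\gamma$ in $\T^m$, definable with parameters and defined near $0$, such that $\gamma(0)=b$, $\gamma'(0)=-\delta b$, and all elements of $I$ vanish along $\gamma$.
\end{lemm}

\begin{proof}
By Lemma \ref{delta}, the chain rule
$$
\delta(g(b))=\sum_i\frac{\partial g}{\partial y_i}(b)\,\delta b_i
$$
holds for the generators of $B$, and hence for all $g\in B$. Choose a longest tuple $G$ of elements of $I$ whose differentials at $b$ are linearly independent. Near $b$, the set $V(G)$ is a manifold, and by the chain rule $\delta b$ is tangent to it at $b$.

Choose a maximal minor of $\partial G/\partial y$ which is nonzero at $b$, and define derivations $D_i$ of $B$ by \eqref{D}. By the maximality of $G$ we have $D_iI\subset I$. So generators $h_1,\dots,h_s$ of $I$ satisfy linear differential equations $D_ih_j=\sum_kc_{ijk}h_k$ with $c_{ijk}\in B$. Over $\R$, a solution of such a system on a manifold which vanishes at a point vanishes near that point, by uniqueness for linear ordinary differential equations. For the given expressions $G$, $h_j$ and $c_{ijk}$, with $a$ and $b$ as variables, this is a first-order statement. It therefore holds in $\T$, and $I$ vanishes on $V(G)$ near $b$. The implicit function theorem now gives a curve in $V(G)$ through $b$ with velocity $-\delta b$.
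\end{proof}

We finish by showing that each atomic subformula of $\varphi$ has the same truth value at $(a,\gamma(s))$ as at $(a,b)$, for all sufficiently small $s>0$ in $\T$. Strict inequalities persist by continuity. A polynomial in $\mathbb Z[a,y]$ which vanishes at $b$ belongs to $I$. So every polynomial keeps its sign, and only the atoms $R(p_1,p_2,p_3)$ remain.

Put $u_i=p_i(a,b)$. If $u_2<1$, or $u_3\leq0$, or $u_2>\log u_3$, or $u_2\neq e^{u_1}$, then the atom is false and remains false. Assume therefore that
$$
1\leq u_2=e^{u_1}\leq\log u_3.
$$
Then $u_2\preceq\fn$, so $\chi(u_2)=0$ by \eqref{small}. Thus $p_1\in\cQ$, and the equation $p_2=e^{p_1}$ holds along $\gamma$. The truth value of the atom is now decided by whether $\log p_3-p_2$ is positive. There are three cases.

\emph{Case 1: $u_2<\log u_3$.} The atom is true and remains true.

\emph{Case 2: $u_2=\log u_3$ and $\chi(u_3)=0$.} Then $p_2\in\cQ$, and the equation $p_3=e^{p_2}$ holds along $\gamma$. The atom is false and remains false.

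\emph{Case 3: $u_2=\log u_3$ and $\chi(u_3)\neq0$.} The positive series $\log u_3$ then has leading monomial $\fn$, so $\chi(u_3)>0$. By \eqref{logder}, the derivative of $\log p_3-p_2$ along $\gamma$ at $0$ is
$$
-\frac{\delta u_3}{u_3}+\delta u_2=-\chi(u_3)<0.
$$
So the atom is false and remains false for small $s>0$.

Hence $\varphi(a,\gamma(s))$ holds for all small $s>0$. Since $\gamma'(0)\neq0$, this gives infinitely many solutions. This contradiction proves Theorem \ref{counter}.

\appendix

\section{Descending chains of analytic zero sets}

We prove the finiteness statement used in Lemma \ref{order}. Results of this kind go back to Tougeron \cite{T}. For $\cF=\{\exp\}$, Hilbert's basis theorem can be used instead.

\begin{propp}\label{dcc}
Let $Z_1\supset Z_2\supset\cdots$ be zero sets of analytic functions on $\R^N$ which are definable in an o-minimal expansion of the real field. Then the chain is stationary.
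\end{propp}

\begin{proof}
We allow parameters in this proof. We show that $(Z_k\cap\Omega)_k$ is stationary for every definable open set $\Omega$, by induction on $d=\dim(Z_1\cap\Omega)$. The case $d\leq0$ is clear.

Put $Z=Z_1\cap\Omega$. The points near which $Z$ is a $C^1$ submanifold of dimension $d$ form a definable open subset of $Z$, whose complement in $Z$ has dimension less than $d$. Let $C_1,\dots,C_s$ be its connected components. We claim that $C_i\subset Z_k$ whenever $\dim(C_i\cap Z_k)=d$.

The interior $O$ of $C_i\cap Z_k$ in $C_i$ is nonempty, so it is enough to show that it is closed in $C_i$. Let $p\in C_i$ lie in its closure. There are a definable open neighbourhood $U$ of $p$ and a coordinate projection $\pi$ which maps $Z\cap U$ homeomorphically onto an open ball $\mathbb B\subset\R^d$. The set $E=\pi(Z_k\cap U)$ is closed in $\mathbb B$ and has an interior point. Suppose that $E\neq\mathbb B$, and let $L$ be a line through an interior point of $E$ and a point of $\mathbb B\setminus E$. By o-minimality there is $q\in\mathbb B$ near which $E\cap L$ is a half-open interval with endpoint $q$. At the point above $q$, the real analytic set $Z_k\cap\pi^{-1}(L)$ is then a curve germ with exactly one half-branch. This is impossible, since the number of half-branches of a real analytic curve germ is even \cite{S}. So $E=\mathbb B$ and $p\in O$, which proves the claim.

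Remove from $\Omega$ the closures of those $C_i$ that are contained in every $Z_k$, and call the result $\Omega'$. The removed points lie in every $Z_k$. By the claim, $\dim(Z_k\cap\Omega')<d$ for large $k$. The induction hypothesis applies to the tail of the chain on $\Omega'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B91} R. Bianconi, \emph{Model completeness results for elliptic and abelian functions}, Ann. Pure Appl. Logic \textbf{54} (1991), 121--136.

\bibitem{B97} R. Bianconi, \emph{Nondefinability results for expansions of the field of real numbers by the exponential function and by the restricted sine function}, J. Symbolic Logic \textbf{62} (1997), 1173--1178.

\bibitem{B16} R. Bianconi, \emph{Some model theory of hypergeometric and Pfaffian functions}, arXiv:1611.06090.

\bibitem{DD} J. Denef and L. van den Dries, \emph{$p$-adic and real subanalytic sets}, Ann. of Math. \textbf{128} (1988), 79--138.

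\bibitem{vdD84} L. van den Dries, \emph{Remarks on Tarski's problem concerning $(\R,+,\cdot,\exp)$}, Logic Colloquium '82, North-Holland, 1984, 97--121.

\bibitem{vdD88} L. van den Dries, \emph{On the elementary theory of restricted elementary functions}, J. Symbolic Logic \textbf{53} (1988), 796--808.

\bibitem{vdD98} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge Univ. Press, 1998.

\bibitem{DMM94} L. van den Dries, A. Macintyre and D. Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. \textbf{140} (1994), 183--205.

\bibitem{DMM01} L. van den Dries, A. Macintyre and D. Marker, \emph{Logarithmic-exponential series}, Ann. Pure Appl. Logic \textbf{111} (2001), 61--113.

\bibitem{DM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. \textbf{85} (1994), 19--56.

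\bibitem{G} A. Gabrielov, \emph{Complements of subanalytic sets and existential formulas for analytic functions}, Invent. Math. \textbf{125} (1996), 1--12.

\bibitem{JW} G. O. Jones and A. J. Wilkie, \emph{Locally polynomially bounded structures}, Bull. London Math. Soc. \textbf{40} (2008), 239--248.

\bibitem{M} C. Miller, \emph{Infinite differentiability in polynomially bounded o-minimal structures}, Proc. Amer. Math. Soc. \textbf{123} (1995), 2551--2555.

\bibitem{Ra} A. Rambaud, \emph{Quasi-analycit\'e, o-minimalit\'e et \'elimination des quantificateurs}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006), 1--4.

\bibitem{RS} J.-P. Rolin and T. Servi, \emph{Quantifier elimination and rectilinearization theorem for generalized quasianalytic algebras}, Proc. London Math. Soc. \textbf{110} (2015), 773--825.

\bibitem{S} D. Sullivan, \emph{Combinatorial invariants of analytic spaces}, Proceedings of Liverpool Singularities Symposium I, Lecture Notes in Math. 192, Springer, 1971, 165--168.

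\bibitem{T} J.-Cl. Tougeron, \emph{Alg\`ebres analytiques topologiquement noeth\'eriennes. Th\'eorie de Khovanski\u\i}, Ann. Inst. Fourier \textbf{41} (1991), 823--840.

\bibitem{W} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. \textbf{9} (1996), 1051--1094.

\end{thebibliography}

\end{document}
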